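\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}

\title[Powers of two arbitrary terms of Lucas sequences]{On sums and differences of powers of two arbitrary terms of Lucas sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U_0=0$, $U_1=1$ and $U_{n+2}=rU_{n+1}+sU_n$. For $s=1$ and every $r\ge3$, we show that all positive integer solutions of $U_n^x\pm U_k^x=U_m$ come from the identity $U_{k+1}^2+U_k^2=U_{2k+1}$. For an arbitrary Lucas sequence and $x\ge3$, we bound $k$ in terms of $n-k\ge 1$ alone. For consecutive indices and real roots, the bound is $k\le38$.
\end{abstract}

\maketitle

\section{Introduction}

Let $r,s$ be nonzero coprime integers, and let $\alpha,\beta$ be the roots of $X^2-rX-s$, with $|\alpha|\ge|\beta|$. We always assume that $\beta/\alpha$ is not a root of unity. The associated Lucas sequence ${\bf U}:=(U_n)_{n\ge0}$ is defined by
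$$
U_0=0,\qquad U_1=1,\qquad U_{n+2}=rU_{n+1}+sU_n .
$$
For $s=1$ it satisfies
\begin{equation}\label{sq}
U_{k+1}^2+U_k^2=U_{2k+1},
\end{equation}
and one may ask whether $U_{k+1}^x+U_k^x$ can belong to ${\bf U}$ when $x\ge3$. This was settled by Luca and Oyono \cite{LO} for the Fibonacci numbers ($r=1$) and by Rihane et al.\ \cite{RFLT} for the Pell numbers ($r=2$). Ddamulira and Luca \cite{DL} showed that it never happens for $r\ge3$. Their proof, corrected by Batte et al.\ \cite{BDKL}, rests on linear forms in three logarithms and extensive computations.

Nonconsecutive indices have been studied for particular sequences. For the Fibonacci numbers, see G\'omez et al.\ \cite{GGL}, \c{S}iar \cite{Si}, and Alvarenga et al.\ \cite{Al}. Faye and Faye \cite{FF} recently treated sums with arbitrary indices for the Pell numbers and their higher order analogues.

We consider the Diophantine equation
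\begin{equation}\label{main}
U_n^x+\sigma U_k^x=U_m,\qquad n\ge k,\quad \sigma\in\{\pm1\},
\end{equation}
in positive integers $(n,k,m,x)$. Our main result solves it for all the sequences of \cite{DL}, whose theorem is the case $\sigma=1$, $n=k+1$.

\begin{theorem}\label{T1}
Let $s=1$ and $r\ge3$. The only solutions of Eq.~\eqref{main} are those with $\sigma=1$, $x=2$, $n=k+1$ and $m=2k+1$.
\end{theorem}

When the indices are far apart, the shape of the second summand is irrelevant.

\begin{theorem}\label{T2}
Let $s=1$ and $r\ge3$. For all $n\ge6$, $x\ge2$ and $m\ge1$, we have
$$
|U_m-U_n^x|>2(U_n/U_6)^x\ge 2U_{n-5}^x.
$$
\end{theorem}

For example, $U_n^x\pm U_{k_1}^{y_1}\pm\cdots\pm U_{k_j}^{y_j}$ is never in ${\bf U}$ if $x\ge2$, $n-5\ge k_1>\cdots>k_j\ge1$ and $1\le y_i\le x$. Our last result removes the hypothesis $s=1$.

\begin{theorem}\label{T3}
For each $d\ge1$ there is an effectively computable number $k_0(d)$, independent of $r$ and $s$, such that every solution of Eq.~\eqref{main} with $n-k=d$ and $x\ge3$ has $k\le k_0(d)$. If $\alpha$ and $\beta$ are real, then
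$$
k<7d+9+\frac{11}{\log|\alpha|},\qquad\text{and in particular}\qquad k\le7d+31.
$$
\end{theorem}

Solutions with small $k$ do exist in this generality: $U_2^x+U_1^x=U_3$ when $s=r^x-r^2+1$. We do not determine all solutions with $k\le k_0(d)$ outside the range of Theorem \ref{T1}.

The main tool is Pad\'e approximation to $(1-z)^x$, used here at the points $(\beta/\alpha)^n$ and $(\beta/\alpha)^k$. Approximants with a large integer exponent were used by Beukers \cite{Be1,Be2}. His method was developed by Amoroso, Masser and Zannier \cite{AMZ} into height bounds for equations involving powers of fixed functions. For simultaneous approximation of binomial functions at two points, compare Rickert \cite{Ri}. The theorem of \cite{DL,BDKL} is invoked only for $\sigma=1$, $n=k+1$, $k\le5$. Apart from that citation, we use no computer search, and linear forms in logarithms enter only in the nonreal case of Theorem \ref{T3}.

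\section{Preliminary Results}

\subsection{The Lucas sequence}
For any Lucas sequence we put $q:=\beta/\alpha$, so that
\begin{equation}\label{binet}
U_j=\frac{\alpha^j(1-q^j)}{\alpha-\beta}.
\end{equation}
In the rest of this subsection, $s=1$ and $r\ge3$. We write
$$
\Delta:=r^2+4,\qquad t:=-q=\alpha^{-2},\qquad \lambda:=2\log\alpha,\qquad L:=\log\Delta=\lambda+2\log(1+t).
$$
Then
\begin{equation}\label{num}
t<0.092,\qquad \lambda>2.389,\qquad 2.564<L<\lambda+0.176.
\end{equation}
A bar denotes conjugation in $\mathbb Q(\alpha)$. The numbers $\alpha$ and $q$ are units, and $\bar q=1/q$.

Put $V_j:=\alpha^j+\beta^j$ and $U_{-j}:=(-1)^{j-1}U_j$. We use freely that $U_{j+1}\ge rU_j$ for $j\ge0$, that $\gcd(U_i,U_j)=U_{\gcd(i,j)}$, and that
\begin{align}
U_{i+j-1}&=U_iU_j+U_{i-1}U_{j-1},\label{id0}\\
U_{i+j}-(-1)^jU_{i-j}&=U_jV_i,\label{id1}\\
U_i^2-(-1)^{i+j}U_j^2&=U_{i+j}U_{i-j}.\label{id2}
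\end{align}
By Eq.~\eqref{sq}, a term of odd index is a sum of two coprime squares, so it is $1$ or $2$ modulo $4$. We also need the law of repetition (see \cite{Car}): if $p$ is prime, $p^a\,\|\,U_g$ and $p^a>2$, then $v_p(U_{gj})=a+v_p(j)$ for all $j\ge1$.

\begin{lemma}\label{cong}
For odd $j$, put $f(j):=(j^2-1)/8$.
\begin{itemize}
\item[(i)] If $j$ is even, then $r\mid U_j$. If $j$ is odd, then $U_j\equiv1+f(j)r^2\pmod{r^4}$.
\item[(ii)] The residues of $U_j$ are as follows:
$$
\begin{array}{c|cccccc}
j\bmod 6&0&1&2&3&4&5\\\hline
U_j\bmod (r^2+1)&0&\pm1&\pm r&0&\pm r&\pm1\\
U_j\bmod (r^2+3)&0&1&r&-2&-r&1
\end{array}
$$
\item[(iii)] $U_{i+2j}\equiv(-1)^jU_i\pmod{U_j}$. In particular, for each $m$ there is $i\in[0,j]$ of the same parity as $m$ with $U_m\equiv\pm U_i\pmod{U_j}$.
\item[(iv)] If $g\ge2$, $m,x\ge1$ and $U_g^x\mid U_m$, then $m\ge3^{x-1}g$.
\end{itemize}
\end{lemma}

\begin{proof}
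Parts (i) and (ii) follow from the recurrence and the formula $U_{2i+1}=\sum_l\binom{i+l}{2l}r^{2l}$. Part (iii) follows from Eq.~\eqref{id1}. In (iv) we have $g\mid m$. Since $U_g\ge3$, there is a prime power $p^a>2$ with $p^a\,\|\,U_g$, and then $p^{a(x-1)}\mid m/g$.
\end{proof}

The next lemma disposes of small exponents. The integer $\kappa$ in its proof, and a lower bound for $x$ of order $\kappa r^2\log r$, already appear in \cite{DL}.

\begin{lemma}\label{small}
Let $n,x\ge2$ and $U_m=(1+\varepsilon)U_n^x$, where $|\varepsilon|\le\min\{r^{-3},r^{-x}\}$. Then $m\le(n-1)x$ and $x\ge12$. If $n\ge6$, then $x\ge99$.
\end{lemma}

\begin{proof}
Clearly $m>n$. For $j\ge2$, the number $u_j:=U_j/\alpha^{j-1}=1+q+\cdots+q^{j-1}$ lies in $[1-t,1-t+t^2]$. With $\kappa:=(n-1)x+1-m$, we have
$$
\alpha^\kappa(1+\varepsilon)=\frac{u_m}{u_n^x}\ge\frac{1-t}{(1-t+t^2)^2}>1+\frac t2 .
$$
As $|\varepsilon|\le r^{-3}<t/2$, it follows that $\kappa\ge1$. Moreover $u_m<1+\varepsilon$, so $\alpha^\kappa<(1-t)^{-x}$, and therefore
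$$
x>\kappa(\alpha^2-1)\log\alpha.
$$
The right side exceeds $11$ for $r\ge3$ and $98$ for $r\ge7$.

Suppose that $n\ge6$, $r\le6$ and $12\le x\le98$. Then
$$
|\kappa\log\alpha-(x-1)\log(1+t)|=\left|\log\frac{1-q^m}{(1-q^n)^x(1+\varepsilon)}\right|<10^{-4}.
$$
Since $\log(1+t)>0.025$, we get $|\kappa\theta-(x-1)|<0.004$, where $\theta:=\log\alpha/\log(1+t)$. For $r=3,4,5,6$,
$$
\theta=13.621\ldots,\quad26.620\ldots,\quad45.232\ldots,\quad69.958\ldots,
$$
so $\kappa\le7,3,2,1$, respectively. Each of these thirteen numbers $\kappa\theta$ is at distance more than $0.04$ from the integers, a contradiction.
\end{proof}

\subsection{Logarithmic height and linear forms in logarithms}
This subsection is needed only for Theorem \ref{T3}. For a place $v$ of $\mathbb K:=\mathbb Q(\alpha)$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value, and let $d_v:=[\mathbb K_v:\mathbb Q_v]/[\mathbb K:\mathbb Q]$. We put
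$$
h(\gamma_1,\ldots,\gamma_j):=\sum_vd_v\log\max\{1,|\gamma_1|_v,\ldots,|\gamma_j|_v\}.
$$
The product formula states that $\sum_vd_v\log|\gamma|_v=0$ for $\gamma\ne0$. Since $\alpha$ and $\beta$ are coprime algebraic integers, $h(q)=\log|\alpha|$. The following is a special case of Matveev's theorem \cite{Ma}.

\begin{lemma}\label{baker}
There is an effectively computable absolute constant $C$ such that, if $\gamma_1,\gamma_2$ are nonzero elements of a quadratic field, $j\ge2$ and $\gamma_1\gamma_2^j\ne1$, then
$$
\log|1-\gamma_1\gamma_2^j|\ge-C(1+h(\gamma_1))(1+h(\gamma_2))\log j.
$$
\end{lemma}

\subsection{Pad\'e approximants}
For integers $0\le A,B<x$, the classical approximants to $(1-z)^x$ and their remainder are
\begin{align*}
Q_{A,B}(z)&:=\sum_{i=0}^B\binom{A+B-i}{A}\binom{x-A-1+i}{i}z^i,\\
P_{A,B}(z)&:=\sum_{i=0}^A\binom{A+B-i}{B}\binom{x+B}{i}(-z)^i,\\
R_{A,B}(z)&:=(-1)^B\sum_{i=A+B+1}^{x+B}\binom{i-A-1}{B}\binom{x+B}{i}(-z)^i.
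\end{align*}

\begin{lemma}\label{pade}
The following hold.
\begin{itemize}
\item[(i)] $(1-z)^xQ_{A,B}=P_{A,B}+R_{A,B}$.
\item[(ii)] If $A+1<x$, then $Q_{A,B}P_{A+1,B}-Q_{A+1,B}P_{A,B}$ is a nonzero monomial.
\item[(iii)] Let $0<w:=|z|<\rho\le1$ and $E:=(1+\rho)^{x+B}(1-w/\rho)^{-x}$. Then
\begin{align*}
|Q_{A,B}(z)|&\le2^{A+B}(1-w)^{-x},& |R_{A,B}(z)|&\le E(w/\rho)^{A+B+1},\\
|Q_{A,B}(1/z)|&\le E(\rho w)^{-B},& |P_{A,B}(1/z)|&\le E(\rho w)^{-A}.
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
(i) $Q_{A,B}$ is the residue at $u=0$ of $u^{-B-1}(1-u)^{-A-1}(1-zu)^{A-x}\,du$. The substitution $u=v/(1-z+zv)$ turns this differential into
$$
(1-z)^{-x}v^{-B-1}(1-v)^{-A-1}\bigl(1-z(1-v)\bigr)^{x+B}\,dv .
$$
Expanding the last factor and taking residues gives (i).

(ii) This polynomial has degree at most $A+B+1$. By (i) it equals $Q_{A+1,B}R_{A,B}-Q_{A,B}R_{A+1,B}$, which has order exactly $A+B+1$ at $0$.

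(iii) We have $\sum_{j\ge0}\binom{D+j}{j}v^j\le(1-v)^{-x}$ for $0\le D<x$ and $0\le v<1$. For the first estimate, combine this with $\binom{A+B-i}{A}\le2^{A+B}$. For the other three, combine it with the bound $(1+\rho)^{x+B}\rho^{-i}$ for the second binomial coefficient in each sum.
\end{proof}

\subsection{Simultaneous approximants}
For integers $0\le N\le M<x$, put
$$
\cQ_M(z_1,z_2):=\sum_{j=0}^N\binom{M-j}{M-N}\binom{x-M-1+j}{j}z_2^j\,Q_{M-j,N}(z_1).
$$
Define $\cP_M$ and $\cR_M$ in the same way from $P_{M-j,N}$ and $R_{M-j,N}$. These polynomials have integer coefficients. We have $\deg\cQ_M\le2N$ and $\deg\cP_M\le M$, and every monomial of $\cR_M$ has degree at least $M+N+1$. The coefficient of $z_1^iz_2^j$ in $\cQ_M$ is
$$
\frac{(M+N-i-j)!}{(M-N)!\,(N-i)!\,(N-j)!}\cdot\frac{(x-M-1+i+j)!}{(x-M-1)!\,i!\,j!},
$$
so $\cQ_M$ is symmetric. If a star denotes the interchange of $z_1$ and $z_2$, we thus have
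\begin{equation}\label{sim}
(1-z_1)^x\cQ_M=\cP_M+\cR_M,\qquad(1-z_2)^x\cQ_M=\cP_M^*+\cR_M^*.
\end{equation}
Vandermonde's convolution gives
\begin{equation}\label{length}
\sum_{j=0}^N\binom{M-j}{M-N}\binom{x-M-1+j}{j}=\binom xN,\qquad\cQ_M(1,1)=\binom xN\binom{x+N}N\le2^{x+3N},
\end{equation}
where the inequality comes from expanding $(1+\frac12+\frac12)^{x+N}$.

\begin{lemma}\label{det}
If $M+2<x$, then the determinant with rows $(\cQ_{M+i},\cP_{M+i},\cP^*_{M+i})$, $i=0,1,2$, is a nonzero constant multiple of $(z_1z_2)^{M+1}(z_1-z_2)^{2N+1}$.
\end{lemma}

\begin{proof}
Put $\omega(u):=u^{M-N}(u-z_1)^N(u-z_2)^N$. The homogeneous part of $\cR_M$ of degree $M+N+1$ is
$$
\frac{(-1)^{M+1}(x+N)!}{(M-N)!\,(x-M-1)!}\sum_{j=0}^N\frac{(M-j)!}{j!\,(N-j)!\,(M+N+1-j)!}\,z_1^{M+N+1-j}(-z_2)^j .
$$
By the beta integral, this is a nonzero constant multiple of $\int_0^{z_1}\omega(u)\,du$.

Our determinant has degree at most $2M+2N+3$. By Eq.~\eqref{sim}, it is unchanged when $\cP,\cP^*$ are replaced by $\cR,\cR^*$, so it has no monomial of lower degree. Since $\cQ_{M+2}(0,0)\ne0$, it is therefore a nonzero constant multiple of the form
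$$
J:=\det\begin{pmatrix}\int_0^{z_1}\omega(u)\,du&\int_0^{z_2}\omega(u)\,du\\[3pt] \int_0^{z_1}u\,\omega(u)\,du&\int_0^{z_2}u\,\omega(u)\,du\end{pmatrix}.
$$
The columns are divisible by $z_1^{M+1}$ and $z_2^{M+1}$, respectively, and their difference is divisible by $(z_1-z_2)^{2N+1}$. These factors account for the whole degree. Finally, for real $0<z_1<z_2$,
$$
J=\int_0^{z_1}\int_{z_1}^{z_2}(v-u)\omega(u)\omega(v)\,dv\,du\ne0,
$$
because the integrand has constant sign.
\end{proof}

Now take a solution of Eq.~\eqref{main}, for any Lucas sequence, with $d:=n-k\ge1$. Put
\begin{equation}\label{bc}
b:=\sigma\alpha^{-dx},\qquad c:=\alpha^{m-nx}(\alpha-\beta)^{x-1}.
\end{equation}
By Eq.~\eqref{binet}, the equation reads $(1-q^n)^x+b(1-q^k)^x=c(1-q^m)$. Evaluating Eq.~\eqref{sim} at $(z_1,z_2)=(q^n,q^k)$, we obtain two expressions for the same number:
\begin{equation}\label{theta}
\Theta_M:=c\cQ_M-\cP_M-b\cP_M^*=cq^m\cQ_M+\cR_M+b\cR_M^*.
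\end{equation}
Since $q^n$ and $q^k$ are distinct and nonzero, Lemma \ref{det} yields the following.

\begin{lemma}\label{nonzero}
Among any three consecutive integers $M\in[N,x-1]$, there is one with $\Theta_M\ne0$.
\end{lemma}

\section{Proof of Theorem \ref{T2}}

The second inequality follows from Eq.~\eqref{id0}. Suppose that the first fails, so that $U_m=(1+\varepsilon)U_n^x$ with $|\varepsilon|\le2U_6^{-x}$. Lemma \ref{small} gives $x\ge99$. Put
$$
z:=q^n,\qquad w:=|z|<10^{-6},\qquad W:=-\log w=n\lambda>14.33 .
$$
The number $c$ defined in Eq.~\eqref{bc} is an algebraic integer with $|c\bar c|=\Delta^{x-1}$, and $c(1-q^m)=(1-z)^x(1+\varepsilon)$. From $\alpha^m\ge\alpha U_m>U_6^x$ we get $t^m<U_6^{-2x}$. Also $U_6>\Delta^{2.29}$. Indeed, for $r=3$ this reads $360>13^{2.29}$, and for $r\ge4$ it follows from $U_6>r^5$ and $\Delta\le5r^2/4$. Hence
\begin{equation}\label{capprox}
c=(1-z)^x(1+\varepsilon'),\qquad|\varepsilon'|\le3e^{-2.29Lx}.
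\end{equation}

\subsection{The choice of parameters}
If $xw\le\Delta^{-x}$, then $|c-1|\le3\Delta^{-x}$ and $|\bar c-1|\le2\Delta^{x-1}$. This is impossible, since $c-1$ is a nonzero algebraic integer and $6/\Delta<1$. Thus
\begin{equation}\label{W}
W<Lx+\log x<(L+0.05)x.
\end{equation}
We take
$$
y:=(L+0.45)x>298,\qquad a:=\max\left\{2,\left\lceil\frac y{W-3}\right\rceil\right\},\qquad B:=\lfloor a/2\rfloor,
$$
and claim that
\begin{equation}\label{a}
a(W+4)\le(2L+0.2)x.
\end{equation}
For $a=2$ this follows from \eqref{W}. If $a\ge3$, then $11.33<W-3<y/2$, and convexity in $W-3$ gives
$$
a(W+4)\le y+7+(W-3)+\frac{7y}{W-3}\le1.62y+21\le1.7y\le2Lx .
$$
This proves \eqref{a}. In particular, $a<x$.

\subsection{An algebraic integer of small norm}
By Lemma \ref{pade}(ii), there is $A\in\{a-1,a\}$ for which the algebraic integer
$$
\Theta:=cQ_{A,B}(z)-P_{A,B}(z)=\varepsilon'(1-z)^xQ_{A,B}(z)+R_{A,B}(z)
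$$
is nonzero. Its conjugate is $\bar cQ_{A,B}(1/z)-P_{A,B}(1/z)$. We use \eqref{capprox} and Lemma \ref{pade}(iii) with $\rho=1/4$, noting that $\log(5/4)<0.2232$. With $E_0:=e^{0.224(x+B)}$, we get $|\Theta|\le T_1+T_2$ and $|\bar\Theta|\le T_3+T_4$, where
\begin{align*}
T_1&:=3\cdot2^{a+B}e^{(0.001-2.29L)x},&T_2&:=E_0(4w)^{A+B+1},\\
T_3&:=E_0(4/w)^A,&T_4&:=E_0(4/w)^B\Delta^{x-1}.
\end{align*}
Now $(a-1)/2\le B\le a/2$, $a\ge2$ and $\Delta\ge13$. Together with \eqref{a} and $a(W-3)\ge y$, these give
\begin{align*}
\log(4T_1T_3)&\le a(W+4)+(0.225-2.29L)x\le(0.425-0.29L)x<0,\\
\log(4T_1T_4)&\le\tfrac a2(W+4)+(0.225-1.29L)x\le(0.325-0.29L)x<0,\\
\log(4T_2T_3)&\le0.448x-\tfrac a2(W-7.4)\le0.448x-0.3y<0,\\
\log(4T_2T_4)&\le(L+0.448)x-a(W-3)<0.
\end{align*}
Hence $0<|\Theta\bar\Theta|<1$, a contradiction. \qed

\section{Proof of Theorem \ref{T1}}

\subsection{The cases $n=k$, $x\le2$ or $n-k\ge5$}
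For $n=k$ the equation is $2U_n^x=U_m$. If $n=1$ or $x=1$, the left side lies strictly between $U_n$ and $U_{n+1}$. Otherwise Lemma \ref{cong}(iv) gives $m\ge(x+1)n$, so $U_m\ge U_n^{x+1}>2U_n^x$ by Eq.~\eqref{id0}. Thus $d:=n-k\ge1$.

The case $x=1$ is excluded by $U_{n-1}<U_n-U_k<U_n<U_n+U_k<U_{n+1}$. If $x=2$ and $d=1$, then $\sigma=1$ gives the stated solutions, while $\sigma=-1$ is excluded by $U_{2k}<U_{k+1}^2-U_k^2<U_{2k+1}$. In all other cases Lemma \ref{small} applies, because $(U_k/U_n)^x\le r^{-dx}$. Theorem \ref{T2} excludes $d\ge5$. We may therefore assume that
$$
1\le d\le4,\qquad x\ge12,\qquad m\le(n-1)x .
$$

\subsection{Bounding $k$}

\begin{lemma}\label{k}
If $d=1$, then $k\le5$. If $d\ge2$ and $k\ge5$, then $(k-d)\lambda<9.88$.
\end{lemma}

\begin{proof}
Assume the contrary. Then $n\ge7$, so $x\ge99$. Since $c\ge(1-t^7)^x/2$ and $|c\bar c|=\Delta^{x-1}$, we get from \eqref{num} that
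\begin{equation}\label{cbar}
|\bar c|\le t^{-1.074x},\qquad|cq^m|=t^{nx}|\bar c|\le t^{(n-1.074)x}.
\end{equation}
Put $\eta:=0.1$ if $d=1$, and $\eta:=0.015$ otherwise. Then $k\eta+d/2\ge1.074$. Let
$$
N:=\left\lfloor\frac{(1-2\eta)x-4}3\right\rfloor .
$$
The interval $[(x+N-3)/2,(x+N+2)/2]$ contains three consecutive integers $M$, and each of them satisfies
\begin{equation}\label{MN}
M-2N\ge\eta x,\qquad M+N+1\le(1-\eta)x,\qquad x/2\le M\le N+x/2.
\end{equation}
By Lemma \ref{nonzero}, we can choose one with $\Theta_M\ne0$. Put
$$
S:=k(M+N+1)+\frac{dx}2,\qquad D:=kM+dN+\frac{dx}2,\qquad K:=\binom xN2^{x+N}(1-t^5)^{-x}.
$$
We estimate the terms of Eq.~\eqref{theta} by Lemma \ref{pade}(iii) with $\rho=1$, together with \eqref{length} and \eqref{cbar}:
\begin{align*}
|cq^m\cQ_M|&\le Kt^{(n-1.074)x},&|\cR_M|&\le Kt^{n(M+1)+kN},&|b\cR_M^*|&\le Kt^S,\\
|\overline{c\cQ_M}|&\le Kt^{-1.074x-(n+k)N},&|\overline{\cP_M}|&\le Kt^{-nM},&|\overline{b\cP_M^*}|&\le Kt^{-D}.
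\end{align*}
By \eqref{MN}, every exponent in the first row is at least $S$, and every exponent in the second row is at least $-D$. Since $\Theta_M$ is an algebraic integer and $9t<1$,
$$
1\le|\Theta_M\bar\Theta_M|\le9K^2t^{(k-d)N+k}\le K^2t^{(k-d)(N+1)}.
$$
From $\binom xN\le(3/2)^x2^N$ we get $2\log K\le2.198x+2.78N$. Hence
$$
\bigl((k-d)\lambda-2.78\bigr)(N+1)\le2.198x.
$$
If $d=1$, the left side exceeds $9.16\cdot0.253x>2.3x$. If $d\ge2$, it exceeds $7.1\cdot0.3098x>2.199x$. Both are contradictions.
\end{proof}

If $g:=\gcd(n,k)>1$, then $U_g^x\mid U_m$. Lemma \ref{cong}(iv) then gives $n-1\ge3^{x-1}/x>10^4$, contrary to Lemma \ref{k}. So $n$ and $k$ are coprime. For later use, note that $3\lambda>9.88$ when $r\ge5$.

\subsection{Congruences when $d$ is odd}
Let $n_1$ be the odd and $n_0$ the even member of $\{n,k\}$. Reduction modulo $r$ shows that $m$ is odd, and that $n=n_1$ if $\sigma=-1$. Thus
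$$
U_{n_1}^x+\sigma U_{n_0}^x=U_m.
$$
As in \cite{DL}, reduction modulo $r^4$ gives
\begin{equation}\label{f}
f(m)\equiv xf(n_1)\pmod{r^2}.
\end{equation}

\begin{lemma}\label{two}
Suppose that $r$ and $x$ are even. Then $4\mid n_0$. If moreover $n_1\equiv\pm1\pmod8$, then $8\mid n_0$.
\end{lemma}

\begin{proof}
Let $j\in\{4,8\}$ with $n_1\equiv\pm1\pmod j$. By \eqref{f}, $j/2$ divides $f(m)$, so $m\equiv\pm1\pmod{2j}$. Hence $U_m\equiv1\pmod{U_j}$. Also $U_j$ divides $U_{n_1}^2-1=U_{n_1-1}U_{n_1+1}$. It follows that $U_j\mid U_{n_0}^x$. The numbers $V_2=r^2+2$ and $V_4=(r^2+2)^2-2$ are $2$ modulo $4$, so $V_{j/2}$ has an odd prime factor. This prime divides $U_j$ and $U_{n_0}$ but not $U_{j/2}$. Therefore $j\mid n_0$.
\end{proof}

\begin{lemma}\label{three}
If $3\nmid nk$, then $\sigma=1$, $x\equiv2\pmod4$, $3\mid m$ and $3\nmid r$.
\end{lemma}

\begin{proof}
By Lemma \ref{cong}(ii), $(\pm1)^x+\sigma(\pm r)^x$ is congruent to $0$ or $\pm1$ modulo $r^2+1$. Since $r\ge3$, this forces $x$ to be even, $\sigma(-1)^{x/2}=-1$ and $3\mid m$. As $3\mid f(n_1)$ and $3\nmid f(m)$, congruence \eqref{f} gives $3\nmid r$.

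Suppose that $\sigma=-1$. If $r$ is odd, then $U_n$ and $U_k$ are odd, so $4\mid U_m$, which is impossible for odd $m$. If $r$ is even, then $1-r^x\equiv-2\pmod{r^2+3}$, whence $r^{x-2}\equiv-1\pmod{r^2+3}$. This is impossible because $r^2+3\equiv3\pmod4$.
\end{proof}

\subsection{The case $d=1$}
Here $k\le5$. By \cite{DL,BDKL}, the equation $U_{k+1}^x+U_k^x=U_m$ has no solution in positive integers with $r\ge3$ and $x\ne2$. So $\sigma=-1$ and $k\in\{2,4\}$. Lemma \ref{three} excludes $k=4$. For $k=2$ the equation is $(r^2+1)^x-r^x=U_m$. Reduction modulo $r^2+1$ shows that $x$ is even, so $r$ is odd by Lemma \ref{two}. But then $U_m\equiv3\pmod4$, which is impossible for odd $m$.

\subsection{The case $d=3$}
Lemma \ref{three} applies because $n$ and $k$ are coprime.

Assume first that $r$ is even. If $n_0\equiv4\pmod8$, then $n_1\equiv\pm1\pmod 8$. So Lemma \ref{two} forces $8\mid n_0$. Hence $k\ge5$ and $f(n_1)$ is odd. By \eqref{f}, $f(m)\equiv2\pmod4$, that is, $m\equiv\pm7\pmod{16}$. Since $V_4\mid U_8$ and $U_7+1=U_3V_4$, we obtain
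$$
U_{n_1}^x\equiv U_m\equiv U_7\equiv-1\pmod{V_4}.
$$
As $x$ is even, $7\nmid V_4$. This rules out $r=4,8,10$, for which $V_4=322,4354,10402$. Since $3\nmid r$, we get $r\ge14$. Then $(k-3)\lambda>4\log14>10$, contrary to Lemma \ref{k}.

Assume now that $r$ is odd. Then $r\ge5$, and Lemma \ref{k} leaves $k\in\{1,2,4,5\}$. We use the following property of the Jacobi symbol, which comes from $(u+v)^2\equiv2uv\pmod Y$:
\begin{equation}\label{jac}
Y\equiv1\pmod8,\quad Y\mid u^2+v^2,\quad\gcd(u,v)=1\quad\Longrightarrow\quad\left(\frac{uv}Y\right)=1 .
\end{equation}
Put $\nu:=n+k$. Since $x/2$ is odd, $U_n^2+U_k^2=U_3U_\nu$ divides $U_m$. As $3\nmid\nu$, we get $3\nu\mid m$. Let
$$
H:=U_{3\nu}/U_3,\qquad\Phi:=U_9/U_3=V_3^2+1.
$$
The sequence $(U_{3j}/U_3)_{j\ge0}$ is the Lucas sequence with parameters $(V_3,1)$, and $4$ divides $V_3=r(r^2+3)$. So $H\equiv\Phi\equiv1\pmod8$ by Lemma \ref{cong}(i). Applying \eqref{jac} to $U_n^{x/2}$ and $U_k^{x/2}$ gives $\left(\frac{U_nU_k}H\right)=1$.

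Since $3\nu=6n-9=6k+9$, Lemma \ref{cong}(iii) gives $H\equiv(-1)^j\Phi\pmod{U_j}$ for $j\in\{n,k\}$. Both $U_n$ and $U_k$ are odd, and $U_{n_1}\equiv1\pmod4$. Quadratic reciprocity now yields
$$
\chi_n\chi_k=1,\qquad\text{where}\quad\chi_j:=\left(\frac{U_j}\Phi\right)=\left(\frac\Phi{U_j}\right)\quad\text{for }3\nmid j.
$$
We have $\Phi\equiv1\pmod r$ and $\Phi\equiv-1\pmod{r^2+2}$, while $r^2+2\equiv3\pmod4$. Hence $\chi_1=\chi_2=1$ and $\chi_4=-1$. By Eq.~\eqref{id2}, $\Phi\mid U_j^2+U_{9-j}^2$, so \eqref{jac} gives $\chi_7=\chi_8=1$ and $\chi_5=-1$. Thus $\chi_k\chi_{k+3}=-1$ for every $k\in\{1,2,4,5\}$, a contradiction.

\subsection{The cases $d=2$ and $d=4$}
Now $n$ and $k$ are odd. Reduction modulo $r$ shows that $\sigma=-1$ and $m$ is even. Reduction modulo $r^2+1$ then shows that $3\nmid nk$. So $k\equiv5\pmod6$ if $d=2$, and $k\equiv1\pmod6$ if $d=4$.

If $(k,n)=(1,5)$, then $U_m\equiv-1\pmod{U_5}$. This is impossible, since $U_m\equiv0,\pm U_2$ or $\pm U_4$ by Lemma \ref{cong}(iii). By Lemma \ref{k}, it remains to treat $(k,n)\in\{(5,7),(7,11)\}$ with $r\in\{3,4\}$. We have
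\begin{equation}\label{U7}
U_m\equiv0,\ \pm U_2,\ \pm U_4\ \text{ or }\ \pm U_6\pmod{U_7}.
\end{equation}
On the other hand, Eq.~\eqref{main} gives $U_m\equiv-U_5^x\pmod{U_7}$ if $k=5$, and $U_m\equiv(-U_3)^x\pmod{U_7}$ if $k=7$.

Let $r=3$. Then $(U_2,\ldots,U_7)=(3,10,33,109,360,29\cdot41)$. If $k=7$, then $U_m$ is one of $\pm1,\pm4,\pm10,\pm16,\pm18$ modulo $41$, while \eqref{U7} allows only $0,\pm3,\pm8,\pm9$. If $k=5$, then $U_m$ is a nonzero square modulo $29$, because $-1$ and $109\equiv14^2$ are squares. The numbers $\pm3$ and $\pm360$ are nonsquares modulo $29$, so $U_m\equiv\pm33\pmod{U_7}$. Thus $U_m\equiv\pm8\pmod{41}$. But $109^x$ is one of $\pm1,\pm3,\pm9,\pm14$ modulo $41$.

Let $r=4$. Lemma \ref{cong}(i) gives $16\mid U_m$, so $8\mid m$ by the law of repetition. Modulo $7$ we have $U_8\equiv0$, $U_7\equiv-1$ and $U_5\equiv U_{11}\equiv4$. Hence $4^x\equiv(-1)^x\pmod7$, so $6\mid x$. Since $13\mid U_7$, it follows that $U_m\equiv\pm1\pmod{13}$. But \eqref{U7} allows only $0,\pm4,\pm7,\pm5$ modulo $13$. This completes the proof. \qed

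\section{Proof of Theorem \ref{T3}}

Here $r$ and $s$ are arbitrary, $x\ge3$, and $b,c$ are given by Eq.~\eqref{bc}. We write $h_0:=h(q)=\log|\alpha|$.

\subsection{An inequality for heights}

\begin{lemma}\label{height}
Let $\ell$ be an integer with $1\le\ell\le x/3$, and let $\delta\in[0,k]$ satisfy $m\ge3\ell(k-\delta)$. Then
$$
(k-2d-3\delta)\,\ell h_0\le h(b,c)+\log\bigl(3\cdot2^{2x+3\ell-3}\bigr).
$$
\end{lemma}

\begin{proof}
Take $N:=\ell-1$. By Lemma \ref{nonzero}, there is $M\in[2N,2\ell]$ with $\Theta_M\ne0$. By \eqref{sim} and \eqref{length}, the absolute values of the coefficients of each of $\cQ_M,\cP_M,\cR_M$ add up to at most $2^{2x+3N}$. Put $K_v:=3\cdot2^{2x+3N}$ at infinite places and $K_v:=1$ at finite places. The number $S:=(k-\delta)(M+\ell)$ is at most $\min\{m,k(M+N+1)\}$. So the two expressions in Eq.~\eqref{theta} give
$$
|\Theta_M|_v\le K_v\max\{1,|b|_v,|c|_v\}\cdot\begin{cases}|q|_v^{S}&\text{if }|q|_v\le1,\\|q|_v^{nM}&\text{if }|q|_v>1.\end{cases}
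$$
The product formula yields $(S-nM)h_0\le h(b,c)+\log(3\cdot2^{2x+3N})$. Finally,
\[
S-nM=(k-\delta)\ell-(d+\delta)M\ge(k-2d-3\delta)\ell.\qedhere
\]
\end{proof}

\subsection{The case of real roots}
We may assume that $k\ge2$. Replacing $r$ by $-r$ changes only the signs of the terms, so we may also assume that $r>0$. Then $\alpha\ge(1+\sqrt5)/2$ and $1\le\alpha-\beta\le2\alpha$. For $j\ge1$,
$$
\alpha^{j-2}\le U_j\le\alpha^{j-1}\quad\text{if }s>0,\qquad\alpha^{j-1}\le U_j\le\frac{\alpha^j}{\alpha-\beta}\quad\text{if }s<0.
$$
We also have $U_n\ge\frac32U_{n-1}$. For $s<0$ this follows from $U_n=\alpha U_{n-1}+\beta^{n-1}$. For $s>0$ it is clear if $r\ge2$, and it follows from $U_{n-1}\le(1+s)U_{n-2}$ if $r=1$. Thus $0.7<U_m/U_n^x<1.3$.

These bounds give $m\ge(n-2)x$. They also give $|c|\le2^{x-1}\alpha$. Indeed, for $s>0$ we get $m\le(n-1)x+2$, and for $s<0$ we get $|c|\le1.3\alpha$ directly. After multiplication by $\alpha^{(d+1)x}$, the numbers $1,b,c$ become algebraic integers, none of which has a conjugate larger than itself in absolute value. Hence
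$$
h(b,c)\le\bigl((d+1)x+1\bigr)h_0+(x-1)\log2.
$$
We apply Lemma \ref{height} with $\delta=1$ and $\ell=\lfloor x/3\rfloor$. Since $x\le3\ell+2\le5\ell$,
$$
(k-2d-3)\ell h_0\le(5d+6)\ell h_0+\log(12\cdot2^{12\ell})<(5d+6)\ell h_0+11\ell.
$$
So $k<7d+9+11/h_0$. As $h_0>0.48$, this gives $k\le7d+31$.

\subsection{The case of nonreal roots}
Now $|\alpha|=|\beta|\ge\sqrt2$, and $\alpha$ is not a unit. All implied constants are effective and depend only on $d$. We assume that $k$ is large in terms of $d$, and we show that $k\ll\log k$.

By Lemma \ref{baker}, $\log|U_i|=(i+O(\log i))h_0$ for $i\ge2$. Put $X:=\max\{|U_n|,|U_k|\}$. Since $U_m\ne0$, we have $X^{x-1}\le|U_m|\le2X^x$. Therefore
\begin{equation}\label{mrange}
(x-1)k-O(x\log k)\le m\le xk+O(x\log k).
\end{equation}
Moreover,
$$
h(b,c)\le h(b)+h(c)\le\bigl(|m-xk|+O(x)\bigr)h_0.
$$
If $x\ge7$, we use Lemma \ref{height} with $\ell=\lfloor(x-1)/3\rfloor$ and $\delta=O(\log k)$. It gives $(\ell-1)k\ll x\log k$. Since $\ell-1\ge x/9$, we are done.

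Let $3\le x\le6$, and put $j:=m-(x-1)k$. If $j=k+O(\log k)$, then Lemma \ref{height} with $\ell=1$ gives $k\ll\log k$. This covers the case in which $U_n^x$ and $\sigma U_k^x$ have the same sign.

In the remaining case, choose $\tau\in\{\pm1\}$ so that $\tau U_k$ has the sign of $U_n$. Then $U_m=U_n^x-(\tau U_k)^x$. The nonzero integer $u:=U_n-\tau U_k$ satisfies $|u|X^{x-1}\le|U_m|$, so
$$
\log|u|\le(j+O(\log k))h_0.
$$
Modulo $\beta^k$, both $\alpha$ and $\alpha-\beta$ are invertible, and $U_i\equiv\alpha^i/(\alpha-\beta)$ for $i\ge k$. Let $F(Y):=(Y^{dx}-\tau^x)/(Y^d-\tau)\in\mathbb Z[Y]$. Reducing the equation before and after factoring out $u$, we get
\begin{align}
\alpha^{dx}-\tau^x&\equiv(\alpha-\beta)^{x-1}\alpha^{j-k}\pmod{\beta^k},\label{c1}\\
uF(\alpha)&\equiv(\alpha-\beta)^{x-2}\alpha^{j}\pmod{\beta^k}.\label{c2}
\end{align}
Consider \eqref{c1} if $j\ge k/2$, and \eqref{c2} if $j<k/2$. After clearing negative powers of $\alpha$, both sides have absolute value at most $|\alpha|^{k/2+O(\log k)}$, by \eqref{mrange}. A nonzero multiple of $\beta^k$ in the imaginary quadratic field $\mathbb K$ has absolute value at least $|\alpha|^k$. So the chosen congruence is an equality.

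Equality in \eqref{c1} forces $j=k$, since $\alpha$ is coprime to $\alpha^{dx}-\tau^x$ and to $\alpha-\beta$. This case has been treated.

Equality in \eqref{c2} forces $j\ge0$ by integrality. If $j>0$, a prime ideal dividing $\alpha$ divides $u$, because $F(0)=\pm1$. Its conjugate then divides both $u$ and $\beta$, although $\beta$ is coprime to the right side of \eqref{c2}. So $j=0$, and
$$
|u|\,(|\alpha|-1)^{d(x-1)}\le|uF(\alpha)|\le(2|\alpha|)^{x-2}.
$$
This bounds both $|u|$ and $|\alpha|$. Finally,
$$
u(\alpha-\beta)=\alpha^k(\alpha^d-\tau)\left(1-\frac{\beta^d-\tau}{\alpha^d-\tau}\,q^k\right),
$$
so Lemma \ref{baker} gives $k\ll\log k$. \qed

\end{document}
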